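\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pf}[1]{\medskip\noindent\emph{Proof of #1:}}

\title{Construction of Non-2-colorable $k$-uniform Hypergraphs\\
within a Small Polynomial Factor of Erd\H{o}s's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $\gamma>0$ we construct deterministically, in time $k^{O(1)}2^k$, a non-2-colorable $k$-uniform hypergraph with $O(k^{13/3+\gamma}2^k)$ edges. A second construction has $k^{O(1)}2^k$ edges and is strongly explicit: each edge is computed from its index in time polynomial in $k$. Both results carry over to unsatisfiable monotone $k$-CNFs.
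\end{abstract}

\section{Introduction}

Our main result is the following bound.

\begin{theo}\label{theo:main}
For every fixed $\gamma>0$ there is a deterministic algorithm which, given $k$, outputs in time $k^{O(1)}2^k$ a non-2-colorable $k$-uniform hypergraph with $O(k^{13/3+\gamma}\,2^k)$ edges.
\end{theo}

\noindent
Its proof uses a second construction, with a larger exponent, in which a single edge can be found without producing the others. Lists may contain repetitions, and $\log$ has base 2.

\begin{theo}\label{theo:local}
There is an absolute constant $C$ such that the following holds for every fixed $p_0>0$, with a suitable $n(k)=O(k^2\log^2(2k))$. For every $k$ and every rational $p\in[p_0,3/4]$ there is a list $\cT(k,p)$ of $O(k^Cp^{-k})$ $k$-subsets of $[n(k)]$ such that every subset of $[n(k)]$ of density at least $p$ contains one of them. The number $n(k)$, the length of the list and its $j$-th member are computable deterministically in time polynomial in $k$ and the bit length of $p$.
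\end{theo}

\noindent
In an $r$-coloring some color has density at least $1/r$, so $p=1/r$ gives the next statement.

\begin{coro}\label{coro:r}
For every fixed $r\ge2$ there is a list of $O(k^Cr^k)$ edges forming a non-$r$-colorable $k$-uniform hypergraph, whose $j$-th member is computable in time polynomial in $k$.
\end{coro}

\noindent
As in \cite{Geb09}, replacing each edge by an all-positive and an all-negative clause turns a non-2-colorable hypergraph into an unsatisfiable formula.

\begin{coro}
An unsatisfiable monotone $k$-CNF with $O(k^{13/3+\gamma}2^k)$ clauses can be constructed in time $k^{O(1)}2^k$. There is also one with $O(k^C2^k)$ clauses whose $j$-th clause is computable in time polynomial in $k$.
\end{coro}

Gebauer constructed non-2-colorable $k$-uniform hypergraphs with $2^{k+o(k)}$ edges \cite{Geb09}, and with $2^{k+O(k^{2/3})}$ edges in \cite{Geb13}. The best published construction we know of is Kozik's \cite{Koz}, which has $2^{k+O(\sqrt{k\log k})}$ edges and uses hitting sets for combinatorial rectangles. Erd\H{o}s \cite{Erd} showed that $O(k^22^k)$ random edges suffice, but the direct derandomization of his proof takes time $2^{\Theta(k^2)}$. We do not reach his exponent 2, and we leave open whether it can be attained in time $2^{O(k)}$.

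Several of our tools are borrowed. Cutting a problem into pieces that are small enough for exhaustive derandomization follows Naor, Schulman and Srinivasan \cite{NSS}. Proposition~\ref{prop:sample} is the method of pessimistic estimators \cite{Rag}. The truncation to elementary symmetric polynomials in Section~3 is as in \cite{GMRTV}. Proposition~\ref{prop:compress} is a reconstruction argument of the kind used by Trevisan \cite{Tre} and Korten \cite{Kor}. Using one part of an edge as the randomness for the rest resembles the use of the input as randomness by Goldreich and Wigderson \cite{GW}.

\section{Constructing a Hypergraph with $O(k^{13/3+\gamma}2^k)$ Edges}

Here we assume Theorem~\ref{theo:local}. Its proof in Section~3 uses only the standard facts in the next paragraph.

A \emph{box} is a product of sets, its \emph{sides}. For constant $d$, a seed of $O(\ell+\log w)$ random bits gives $w$ uniform, $d$-wise independent $\ell$-bit strings, each computable in time polynomial in the seed length: evaluate a random polynomial of degree less than $d$ over a binary field and truncate. If $d$ is even and $X$ is a sum of $d$-wise independent indicators, then expanding the power gives
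\begin{equation}\label{eq:moment}
\E(X-\E X)^d=O\big((1+\E X)^{d/2}\big).
\end{equation}
For every nonnegative integer variable $X$ with positive mean,
\begin{equation}\label{eq:second}
(\E X)^2/\E X^2\le\Pr(X>0)\le\E X .
\end{equation}

A \emph{bucket of size $w$} is a list of $w$ strings generated in this way with $d=2$. By \eqref{eq:second}, a random bucket meets a set of density $\mu$ with probability between $w\mu/(1+w\mu)$ and $w\mu$. We remove randomness with the following tool.

\begin{prop}\label{prop:sample}
Given $H$ functions $f:\Omega\to[-1,1]$ on a finite uniform probability space and $0<\eta<1$, we can find in time polynomial in $H$, $|\Omega|$ and $1/\eta$ a list of $O(\eta^{-2}\log(2H))$ points such that the average of each $f$ over the list satisfies
$|\avg f-\E f|\le\eta\sqrt{\E f^2}+\eta^2$.
\end{prop}

\noindent\emph{Proof:}
Let $t_f=\eta/(4\sqrt{\E f^2}+4\eta)\le1/4$. Then $\E\exp(\pm t_f(f-\E f))\le1+t_f^2\E f^2\le e^{\eta^2/16}$. So we can choose points $\omega_1,\omega_2,\dots$ one by one such that
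$\sum_{f,\pm}\exp\big(\pm t_f\sum_s(f(\omega_s)-\E f)\big)$,
initially $2H$, grows by a factor of at most $e^{\eta^2/8}$ per step. After $\lceil16\eta^{-2}\ln(2H)\rceil$ steps, $t_f|\avg f-\E f|\le3\eta^2/16$ for all $f$. The slack in the constants allows for rounding. \hfill$\qed$

\pf{Theorem \ref{theo:main}}
Fix a rational $0<\varepsilon\le\min\{1/100,\gamma/30\}$ and an even $d\ge20/\varepsilon$, and put $\tau=k^\varepsilon$. We may assume that $k$ is large. All error terms below are uniform over colorings. Choose powers of two, each within a factor 2 of the stated value:
\[
a\approx k^{2/3},\quad q\approx k^{1/3}\tau,\quad c\approx k^{1/3}\tau^{-3},\quad L\approx k^{1/3}\tau^4,\quad Q\approx k^{1/3}\tau^5,\quad K\approx k^2,\quad \Gamma\approx k^{\log k}.
\]
The vertices form $k$ \emph{rows}, each consisting of $q$ \emph{blocks} of $a$ vertices. Split the rows as evenly as possible into $L$ \emph{zones}, and each zone as evenly as possible into $c$ \emph{groups}. Zone $I$ has $k_I$ rows and group $v$ has $b_v$ rows. With $b=\max b_v=\Theta(k^{1/3}/\tau)$ and $M=cL$ we have
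\begin{equation}\label{eq:par}
ab=O(k/\tau),\qquad cq^2=O(k/\tau),\qquad M/q^2=O(1/\tau),\qquad L/Q=O(1/\tau).
\end{equation}
Label the blocks of each row by $\mathbb F_q$, and the rows of each group by distinct elements of $\mathbb F_q$. Each group has $q^2$ \emph{lines}: the line $(u_0,u_1)\in\mathbb F_q^2$ consists of block $u_0+u_1z$ from each row $z$. The blocks of a random line are uniform and pairwise independent. A \emph{transversal} of a line has one vertex in each of its blocks, so it corresponds to a point of $[a]^{b_v}$.

A \emph{table} for zone $I$ assigns to every line $\ell$ of every group $v\in I$ a multiple $y_{v,\ell}$ of $1/K$ in $\{0\}\cup[1/2,2]$. Let $P=\prod_{v\in I}y_{v,\ell_v}$ for independent random lines $\ell_v$, and let $\pi_I=\E P$. The table is \emph{admissible} if $\pi_I\ge2/3$ and $\E P^d\le2$. Our first step excludes unbalanced colorings at little cost.

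\begin{prop}\label{prop:balance}
We can construct a $k$-uniform hypergraph $H_0$ with at most $2^k$ edges such that for every proper 2-coloring of $H_0$, after possibly exchanging red and blue, there are admissible tables for all zones and the following holds.
\begin{itemize}
\item[(a)] If $y_{v,\ell}\ne0$, the red transversals of $\ell$ have density $(y_{v,\ell}+O(1/K))2^{-b_v}$.
\item[(b)] $\sum_I\ln\pi_I\ge-o(1)$.
\item[(c)] The red vertices have density at least $1/2-1/k_I$ in each zone $I$.
\end{itemize}
\end{prop}

The other edges are assembled in three rounds. A \emph{first choice} $\omega$ specifies, for each group $v$, lines $\ell_{v,1},\dots,\ell_{v,Q}$ and $q^2K$ buckets of size $2^{b_v}/K$ in $[a]^{b_v}$. Such a bucket can be read on any line of $v$ as a list of transversals. Given a coloring, let $B_{I,j}\subseteq[q^2K]^c$ be the box whose side for $v\in I$ consists of the buckets that contain a red transversal when read on $\ell_{v,j}$.

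\begin{prop}\label{prop:first}
In time $2^{o(k)}$ we can find $O(k^2\tau^2)$ first choices such that, for every coloring as in Proposition~\ref{prop:balance}, one of them has the following property. There are a set $J$ of zones and, for $I\notin J$ and $j\in[Q]$, possibly empty boxes $B'_{I,j}\subseteq B_{I,j}$ with sides of size at most $3q^2$ and density $u_{I,j}K^{-c}$, such that
\[
u_{I,j}\le2\tau,\qquad U_I:=\frac1Q\sum_ju_{I,j}\in[1/6,4],\qquad \sum_{I\notin J}\ln U_I-|J|\ln\Gamma\ge-o(1).
\]
\end{prop}

A \emph{second choice} $\omega'$ specifies a bucket of size $K^{c-1}$ in $[q^2K]^c$ for each $(j,i)\in[Q]\times[K]$. Given $\omega$ and $\omega'$, define a list $E_I(j,i)$ as follows. For each entry $(i_v)_{v\in I}$ of bucket $(j,i)$, read bucket $i_v$ of each $v\in I$ on $\ell_{v,j}$, and take all unions of one transversal from each of these $c$ buckets. So $E_I(j,i)$ lists $2^{k_I}/K$ sets of size $k_I$. One of them is red if bucket $(j,i)$ meets $B_{I,j}$.

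\begin{prop}\label{prop:secondchoice}
In time $2^{o(k)}$ we can find $O(k^{5/3}\tau^{18})$ second choices such that, for every coloring and $\omega$ with the property in Proposition~\ref{prop:first}, one of them has the following property. There are a set $J'$ of zones and, for $I\notin J'$, sets $R_I\subseteq[Q]\times[K]$ of size at most $6Q$, such that $E_I(j,i)$ has a red member for all $(j,i)\in R_I$, and
$\prod_{I\notin J'}(|R_I|/Q)\ge\Gamma^{|J'|}/2$.
\end{prop}

Thus a zone may be given up, provided that the other zones have a surplus of a factor $\Gamma$ to pay for it. For each zone $I$, put a copy of $\cT(k_I,1/2-1/k_I)$ on every cyclic interval of $n(k_I)$ of its vertices. The resulting list $E_I^*$ has $k^{O(1)}2^{k_I}$ members. By (c) and averaging over the intervals, one of them is red.

For the third round let $w_t=K^{L-t}\Gamma^{-t}$ and consider every $t\ge0$ with $w_t\ge1/2$. In $([Q]\times[K])^{L-t}$ there are $2^{O(LQ\log k)}$ boxes with sides of size at most $6Q$ and density at least $1/(2w_t)$. A random bucket of size $\lceil w_t\rceil\le2w_t$ meets a given one with probability at least $1/3$. Proposition~\ref{prop:sample} with $\eta=1/10$ finds, in time $2^{o(k)}$, a list of $O(LQ\log k)=O(k^{2/3}\tau^{10})$ buckets whose concatenation $D_t$ meets all these boxes.

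Now take every listed $\omega$ and $\omega'$, every such $t$, every set $J'$ of $t$ zones and every entry $(j_I,i_I)_{I\notin J'}$ of $D_t$. Add to $H_0$ all unions of one member of $E_I(j_I,i_I)$ for each $I\notin J'$ and one member of $E^*_I$ for each $I\in J'$. These sets have size $k$.

For a proper coloring of $H_0$, the three propositions give a box $\prod_{I\notin J'}R_I$ of density at least $1/(2w_t)$, where $t=|J'|$. In particular $w_t\ge1/2$. Since $D_t$ meets this box, one of the added edges is monochromatic. The number of added edges is at most
\[
O\big(k^2\tau^2\cdot k^{5/3}\tau^{18}\cdot k^{2/3}\tau^{10}\big)\cdot2^k\sum_t\binom Lt\Big(\frac{k^{O(1)}}{\Gamma}\Big)^t=O(k^{13/3}\tau^{30}2^k).
\]
Once the seeds have been found, each edge is listed in time $k^{O(1)}$. \hfill$\qed$

\pf{Proposition \ref{prop:first}}
We first choose $\omega$ at random. Within a zone, the $cQ$ lines are independent and uniform. Within a group, the buckets have $d$-wise independent seeds, which are independent of the lines. All zones use the same random bits for their lines, and groups of equal size use the same buckets. So the probability space has size $2^{o(k)}$. Fix a coloring and its tables.

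\emph{The buckets.} If $y_{v,\ell}\ne0$, write the number of buckets of $v$ containing a red transversal of $\ell$ as $q^2y_{v,\ell}(1+Z)$. By (a), $\E Z=O(1/K)$ and $\E Z^2=O(q^{-2})$. Also $|Z|\le2K$. Say that $(v,\ell)$ \emph{fails} if $y_{v,\ell}\neq0$ and $|Z|>\tau/q$. By \eqref{eq:moment} this has probability $O(k^{-20})$. Put $g_{v,\ell}=0$ if $y_{v,\ell}=0$ or $(v,\ell)$ fails, and $g_{v,\ell}=\ln(1+Z)\ge Z-Z^2$ otherwise. Then
\begin{equation}\label{eq:g}
|g_{v,\ell}|\le2\tau/q,\qquad \E g_{v,\ell}\ge-O(q^{-2}).
\end{equation}

\emph{The lines.} For a zone $I$ let $P_j=\prod_{v\in I}y_{v,\ell_{v,j}}$ and $G=\frac1Q\sum_jP_j=\pi_I(1+Z')$. Call $I$ \emph{typical} if all $P_j\le\tau$, no group uses a line more than $\tau$ times, and $|Z'|\le1/2$. Let $\chi_I$ indicate that $I$ is not typical. We have $\E Z'=0$ and $\E Z'^2=O(1/Q)$, so
\[
\E\chi_I\le2Q\tau^{-d}+cq^2(Q/q^2)^{\tau}+O(1/Q)=O(1/Q).
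\]
If $I$ is typical, define for $v\in I$
\[
f_I=\ln(1+Z'),\qquad \lambda_{v,\ell}=\sum_{j:\,\ell_{v,j}=\ell}\frac{P_j}{QG}.
\]
Otherwise let all these be $0$. By Cauchy--Schwarz, $\E f_I\ge-\E(Z'\chi_I)-\E Z'^2\ge-O(1/Q)$. Since $1/3\le G\le2$ for typical $I$, we have $\lambda_{v,\ell}\le\lambda_0:=3\tau^2/Q$. Moreover $\sum_\ell\lambda_{v,\ell}\le1$.

\emph{The boxes.} With sums over $v\in I$, put
\[
\theta_j=\sum_vg_{v,\ell_{v,j}},\qquad \bar\theta_I=\sum_{v,\ell}\lambda_{v,\ell}\,g_{v,\ell},\qquad F_I=\sum_{v,\ell}\lambda_{v,\ell}\mathbf 1[(v,\ell)\text{ fails}].
\]
Both $|\theta_j|$ and $|\bar\theta_I|$ are at most $2c\tau/q=o(1)$. Let $J$ consist of the zones that are not typical or have $F_I>1/8$. Suppose $I\notin J$. If $P_j=0$ or some $(v,\ell_{v,j})$ fails, let $B'_{I,j}$ be empty. Otherwise let $B'_{I,j}=B_{I,j}$; then its sides have size at most $3q^2$, and $u_{I,j}=P_je^{\theta_j}\le2\tau$. Under the weights $P_j/(QG)$, the indices $j$ involving a failure have total weight at most $F_I$. So Jensen's inequality gives
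\[
4\ge2G\ge U_I\ge G\,(e^{\bar\theta_I}-2F_I)\ge1/6 .
\]
Let the \emph{score} of $I$ be $\ln U_I$ if $I\notin J$, and $-\ln\Gamma$ if $I\in J$. In both cases it is at least
\begin{equation}\label{eq:score}
\ln\pi_I+f_I+\bar\theta_I-O(\log^2k)(\chi_I+F_I).
\end{equation}

\emph{The list.} As a function of $\omega$, each of
\[
\chi_I,\qquad f_I,\qquad \frac{q}{2\tau\lambda_0}\lambda_{v,\ell}\,g_{v,\ell},\qquad \frac1{\lambda_0}\lambda_{v,\ell}\mathbf 1[(v,\ell)\text{ fails}]
\]
takes values in $[-1,1]$ and is determined by one admissible table and the coloring of at most one line. By \eqref{eq:par}, all admissible tables and all colorings of lines give only $2^{O((k/\tau)\log k)}$ such functions. Apply Proposition~\ref{prop:sample} to them with $\eta=k^{-1/2}/\tau$. It returns $O(k^2\tau^2)$ first choices in time $2^{o(k)}$.

The variables $\lambda_{v,\ell}$ and $g_{v,\ell}$ are independent, and $\sum_\ell(\E\lambda_{v,\ell}^2)^{1/2}\le q\sqrt{\lambda_0}$ by Cauchy--Schwarz. Together with \eqref{eq:g} this gives
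\begin{align*}
\textstyle\sum_I\avg\bar\theta_I&\ge-O\big(M(q^{-2}+\eta\tau\sqrt{\lambda_0}+\eta^2q\tau\lambda_0)\big)=-O(\tau^{-1/2}),\\
\textstyle\sum_I\avg F_I&=O(Mq^2\eta^2\lambda_0)=O(\tau^{-2}).
\end{align*}
Both $\sum_I\avg\chi_I$ and $-\sum_I\avg f_I$ are at most $O(L/Q+L\eta)=O(1/\tau)$. By \eqref{eq:score} and (b), the total score has average at least $-o(1)$, and some listed $\omega$ attains this. \hfill$\qed$

\pf{Proposition \ref{prop:secondchoice}}
Choose the $QK$ bucket seeds $d$-wise independently. This probability space has size $2^{o(k)}$. For $I\notin J$ let $X_j$ count the $i$ such that bucket $(j,i)$ meets $B'_{I,j}$. The $X_j$ are uncorrelated, with mean $u_{I,j}-O(\tau^2/K)$ and variance at most $u_{I,j}$. We have $X_j\le K$, and by \eqref{eq:moment} the variable $X'_j=\min\{X_j,\lfloor\tau^2\rfloor\}$ differs from $X_j$ with probability $O(k^{-20})$. So $\bar X_I=\frac1Q\sum_jX'_j$ satisfies
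\begin{equation}\label{eq:two}
\E\bar X_I=U_I+O(1/Q),\qquad\E\bar X_I^2=U_I^2+O(1/Q).
\end{equation}
Each of the functions $X'_j/\tau^4$ and $X'_jX'_{j'}/\tau^4$ is determined by $j$, $j'$ and at most two boxes with sides of size at most $3q^2$. By \eqref{eq:par} there are $2^{O((k/\tau)\log k)}$ possibilities. Apply Proposition~\ref{prop:sample} to all of them with $\eta=1/(Q\tau^4)$. We get $O(k^{5/3}\tau^{18})$ second choices, over which \eqref{eq:two} holds with $\avg$ in place of $\E$.

Write $\bar X_I=U_I(1+Z_I)$. Then $\avg Z_I$ and $\avg Z_I^2$ are $O(1/Q)$. Let $J'$ consist of $J$ and the zones with $|Z_I|>1/2$. The new score of a zone is $\ln\bar X_I$ outside $J'$ and $-\ln\Gamma$ in $J'$. For $I\notin J$ it is at least $\ln U_I+Z_I-O(\log^2k)Z_I^2$. Hence for some listed $\omega'$ the total score drops by at most $O((L/Q)\log^2k)=o(1)$. For $I\notin J'$ let $R_I$ consist of $Q\bar X_I\le6Q$ of the counted pairs $(j,i)$. \hfill$\qed$

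\pf{Proposition \ref{prop:balance}}
For a vertex set $U$, let $\delta(U)$ be its red density minus its blue density. Let $\mathcal U$ be the family of all blocks, rows, lines, groups and zones, regarded as vertex sets. It has $k^{O(1)}$ members, of $O(1)$ different sizes, all at most $k^2$. Put $\kappa=\log^7k$. We construct $H_0$ so that its proper colorings satisfy the following condition.
\begin{itemize}
\item[$(*)$] If $x\ge\sqrt{\kappa/s}$, then any collection of disjoint members of $\mathcal U$ of size $s$ includes at most $\kappa k/(sx)$ sets with $|\delta(U)|\ge x$.
\end{itemize}

\emph{The edges.} Take a size $s$ and a power of two $x\in[\frac12\sqrt{\kappa/s},1]$. Then $xk\ge\log^3k$. Put
\[
t=\Big\lceil\frac{k\log^5k}{sx}\Big\rceil,\qquad h=\Big\lceil\frac{xk}{\log^2k}\Big\rceil,\qquad p=\frac12+\frac x4,
\]
so that $t=O(h)$. Write $k=k_1+\dots+k_h$ with parts as equal as possible. Let $U$ be a union of $t$ disjoint members of size $s$. Then $\sum_jn(k_j)=O(k\log^4k/x)\le|U|/2$. Remove sets $U_1,\dots,U_h$ from $U$ in turn, where $U_j$ is a cyclic interval of length $n(k_j)$ in what is left. Put $\cT(k_j,p)$ on $U_j$, and add to $H_0$ all unions of one member of each of these $h$ lists. All choices of $U$ and the $U_j$ together give at most
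\[
k^{O(t+h)}p^{-k}\le2^{O(xk/\log k)}\,2^{k-xk/2}\le2^k/k
\]
edges. So $H_0$ has at most $2^k$ edges and is listed in time $k^{O(1)}2^k$.

Suppose that all $t$ members have $\delta\ge x$. In a cyclically ordered set of red density $\rho$, some interval of length $n'$ has exactly $\lceil\rho n'\rceil$ red vertices, since the counts have average $\rho n'$ and consecutive counts differ by at most 1. Choose each $U_j$ in this way. The red density of what is left starts at $1/2+x/2$ or more, and drops by at most $2h/|U|\le x/4$ in total. So every $U_j$ has red density at least $p$, and $H_0$ has a red edge. The same argument applies to blue. Hence a proper coloring allows at most $2(t-1)$ disjoint members of size $s$ with $|\delta|\ge x$. Rounding a general $x$ down to a power of two gives $(*)$.

\emph{Consequences of $(*)$.} Write $z_+=\max\{z,0\}$. For every $x>0$, at most $\kappa k/(sx)$ disjoint members of size $s$ have $(\delta(U)^2-\kappa/s)_+\ge x^2$. Integrating against $2x\,dx$ over $[0,\theta]$ gives
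\begin{equation}\label{eq:excess}
\sum_U\min\{\theta^2,(\delta(U)^2-\kappa/s)_+\}\le2\theta\kappa k/s .
\end{equation}
Suppose that each of these sets has $e$ vertices in each of $t$ rows, and that different sets use different rows. Then there are at most $k/t$ sets, and $\theta=1/t$ gives
\begin{equation}\label{eq:rows}
\sum_U\min\{1,t^2\delta(U)^2\}\le3\kappa k/e .
\end{equation}
Let $\rho_i$ be the value of $\delta$ on row $i$, and let $\beta_v=\sum_{i\in v}\rho_i$. Apply \eqref{eq:rows} with $e=qa$ to rows, groups and zones, one size at a time. As $\kappa k/(qa)=o(1)$, we get
\begin{equation}\label{eq:small}
\sum_i\rho_i^2+\sum_v\beta_v^2+\sum_I\Big(\sum_{v\in I}\beta_v\Big)^2=o(1).
\end{equation}
This proves (c) for both colors.

For a line of group $v$, let $\delta_i$ be the values of $\delta$ on its blocks, and put
\[
Y=\sum_i\delta_i,\quad V=\sum_i\delta_i^2,\quad W=Y^2+V,\quad S=\sum_i(\delta_i^2-\kappa/a)_+,\quad\sigma=\kappa b/a .
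\]
Then $V\le\sigma+S$. Let $\E_v$ denote the mean over the lines of $v$, and let $z_v$ be the maximum of $\min\{1,Y^2\}$ over them. Inequality \eqref{eq:excess} for blocks, with $\theta=1$, gives $\sum_v\E_vS\le2\kappa k/(qa)=o(1)$. Inequality \eqref{eq:rows} for one line per group gives $\sum_vz_v=O(\kappa k/a)$. By pairwise independence,
\begin{equation}\label{eq:pair}
\E_v(Y^2-V)=\beta_v^2-\sum_{i\in v}\rho_i^2,\qquad\text{and so}\qquad \E_vW\le\beta_v^2+2\sigma+2\E_vS .
\end{equation}
Let $\psi(w)=\min\{w,w^2\}$. Since $W\le3\max\{Y^2,\sigma,S\}$, we have $\psi(W)\le9(z_vY^2+\sigma^2+S)$. The quantities $\sigma\kappa k/a$, $M\sigma^2$ and $c\sigma$ are all $O(\kappa^2/\tau)=o(1)$. Therefore
\begin{equation}\label{eq:W}
\sum_v\E_v\psi(W)=o(1),\qquad\sum_v(\E_vW)^2=o(1),\qquad\max_I\sum_{v\in I}\E_vW=o(1).
\end{equation}

\emph{The tables.} If $W\le1/100$, let $y^\pm\in[1/2,2]$ be $\prod_i(1\pm\delta_i)$, rounded down to a multiple of $1/K$. Otherwise let $y^\pm=0$. Then (a) holds for red with $y^+$ and for blue with $y^-$. For $j\in\{1,d\}$,
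\begin{equation}\label{eq:taylor}
(y^\pm)^j=1\pm jY+O(W+1/K),\qquad y^++y^-=2+Y^2-V+O(\psi(W)+1/K).
\end{equation}
For $W>1/100$ this holds because every term is $O(W)$ and $W=O(\psi(W))$. For $W\le1/100$ it follows from $\prod_i(1\pm\delta_i)=e^{\pm Y'-V'}$, where $Y'=Y+O(V^{3/2})$ and $V'=V/2+O(V^2)$.

Since $\E_vY=\beta_v$, the first part of \eqref{eq:taylor}, with \eqref{eq:small} and \eqref{eq:W}, gives $\prod_{v\in I}\E_v(y^\pm)^j=1+o(1)$. So the tables of both colors are admissible. By \eqref{eq:pair} and \eqref{eq:taylor},
\begin{align*}
\E_vy^+\,\E_vy^-&=\E_v(y^++y^-)-1+(\E_vy^+-1)(\E_vy^--1)\\
&=1+O\Big(\beta_v^2+\sum_{i\in v}\rho_i^2+\E_v\psi(W)+(\E_vW)^2+1/K\Big).
\end{align*}
The errors sum to $o(1)$ over all groups. Hence $\prod_v\E_vy^+\cdot\prod_v\E_vy^-=1+o(1)$, and (b) holds for one of the colors. \hfill$\qed$

\section{Constructing Each Edge in Polynomial Time}

Each set will be the union of a short part and a long part. The index of the short part supplies the random bits for the long part. The indices that are unsuitable for this are compressible. They are therefore so rare that we can afford a wasteful long part for them. The parameters of Section~2 play no role here.

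\pf{Theorem \ref{theo:local}}
Let $n=n(k)$ be the least prime above $\Lambda k^2\lceil\log(2k)\rceil^2$, where $\Lambda$ is a large constant depending on $p_0$. For $k$ up to a constant $k_0(p_0)$ we list all $k$-subsets. For larger $k$ put
\[
k_1=\lceil k^{1/3}\rceil,\qquad k_2=k-k_1,\qquad b=\lceil k^{1/30}\rceil,\qquad g=b^6 .
\]
Call a list \emph{explicit} if its length and any requested entry are computable in polynomial time. A list $\Sigma$ of $m$-bit strings \emph{fools} a test $T:\{0,1\}^m\to\{0,1\}$ if the averages of $T$ over $\Sigma$ and over $\{0,1\}^m$ differ by at most $k^{-5}$. The implied constants in the next two propositions are absolute.

\begin{prop}\label{prop:long}
There are $m=O(b\log k)$ and tests $T_\alpha:\{0,1\}^m\to\{0,1\}$, indexed by strings $\alpha$ of length $O(b^5\log k)$ and computable in polynomial time given $\alpha$, such that the following holds. Every explicit list $\Sigma$ of $m$-bit strings whose length is a power of two yields an explicit list $G(\Sigma)$ of at most $(k|\Sigma|)^{O(1)}p^{-k_2}$ tuples in $[n]^{k_2}$. Its length depends only on $k$, $p$ and $|\Sigma|$. If $\Sigma$ fools all $T_\alpha$, then for every set $R$ of at least $pn-k$ vertices, some tuple of $G(\Sigma)$ consists of distinct elements of $R$.
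\end{prop}

\begin{prop}\label{prop:compress}
There are lists $\Sigma_y$ of $m$-bit strings, explicit given $y\in\{0,1\}^{gm}$, whose common length is a power of two and is $k^{O(1)}$, and an explicit list $\mathcal Y$ of at most $2^{gm-g/2}$ strings, such that $\Sigma_y$ fools all $T_\alpha$ whenever $y$ does not occur in $\mathcal Y$.
\end{prop}

Put a copy of $\cT(k_1,p)$ on each cyclic interval of length $n(k_1)$ in $[n]$. Concatenate these lists and pad the result to a length divisible by $2^{gm}$. Index its members as $e_{i,y}$ with $y\in\{0,1\}^{gm}$. Let $\cT(k,p)$ consist of
\begin{itemize}
\item the sets $e_{i,y}\cup f$ for all $i$, all $y$ and all $f$ in $G(\Sigma_y)$, and
\item the sets $e_{i,y}\cup f$ for all $i$, all entries $y$ of $\mathcal Y$ and all $f$ in $G(\{0,1\}^m)$.
\end{itemize}
A union with fewer than $k$ elements is replaced by $[k]$. This list is explicit: we never need to decide whether a given $y$ occurs in $\mathcal Y$.

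Let $R\subseteq[n]$ have density at least $p$. It has density at least $p$ in one of the intervals, so it contains some $e_{i,y}$. Apply Proposition~\ref{prop:long} to $R\setminus e_{i,y}$, with $\Sigma=\{0,1\}^m$ if $y$ occurs in $\mathcal Y$, and with $\Sigma=\Sigma_y$ otherwise. It shows that $R$ contains a member of $\cT(k,p)$.

Write the length of $\cT(k,p)$ as $t(k)p^{-k}$. Since $gm=O(b^7\log k)=o(k_1)$ and $p\le3/4$, the padding adds at most $p^{-k_1}$ members. Since $m=o(g)$, we get
\[
t(k)\le(n\,t(k_1)+1)\big(k^{O(1)}+2^{-g/2}(k2^m)^{O(1)}\big)\le k^{C_0}(t(k_1)+1)
\]
for an absolute constant $C_0\ge1$. By induction, $t(k)=O(k^{2C_0})$. \hfill$\qed$

\pf{Proposition \ref{prop:long}}
We reduce the problem to meeting a box, and then merge the coordinates of the box along a tree of constant depth.

\emph{Reduction to a box.} Let $N$ be the power of two in $(n/(2k),n/k]$. Call a box $A_1\times\dots\times A_{k_2}\subseteq[N]^{k_2}$ with side densities $\mu_i$ \emph{regular} if $\prod_{i\in I}(\mu_i/p)\in[1/2,2]$ for every interval $I$. We may assume $|R|=\lceil pn\rceil-k$, and we put $\rho=|R|/n$. Identify $[n]$ with $\mathbb F_n$. For $u_0,u_1\in\mathbb F_n$, map $x\in[N]$ in coordinate $i$ to the vertex $u_0+u_1((i-1)N+x)$. Let $A_i$ be the preimage of $R$, and write $\mu_i=\rho(1+\delta_i)$.

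For random $u_0,u_1$ the $\delta_i$ are uncorrelated, with mean 0 and variance at most $1/(\rho N)$. So the sum of $(\sum_{i\in I}\delta_i)^2$ over all dyadic intervals $I\subseteq[k_2]$ has mean at most $k\log(2k)/(\rho N)$. For some pair with $u_1\ne0$ it is at most twice this bound. Every interval is a disjoint union of at most $2\log(2k)$ dyadic ones. By Cauchy--Schwarz, $(\sum_{i\in I}\delta_i)^2=O(1/(\Lambda p_0))$ for every interval $I$. The same bound holds for $\sum_i\delta_i^2$ and for $k|\ln(\rho/p)|$. So the box is regular if $\Lambda$ is large.

It now suffices to construct a list in $[N]^{k_2}$, of the stated size, which meets every regular box when $\Sigma$ fools the tests. We then let $G(\Sigma)$ consist of its images under all maps with $u_1\ne0$. These images have distinct entries.

\emph{The tests.} Let $D=\lceil3\log k\rceil$. A \emph{pattern} consists of integers $t\le b$ and $0\le h\le k$, powers of two $N'_1,\dots,N'_t\le k^4$, and intervals $W_1,\dots,W_t\subseteq[h]$ with at most $2D+2$ elements each. We require that the intervals containing any given position have consecutive indices. A seed $s$ of $m=O(b\log k)$ bits specifies independent maps $f_i:\{0,1\}^{W_i}\to[N'_i]$, each with uniform, pairwise independent values. It gives the list
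\[
F_s=\big(f_1(z|_{W_1}),\dots,f_t(z|_{W_t})\big)_{z\in\{0,1\}^h}.
\]
The index $\alpha$ describes a pattern and sets $A'_i\subseteq[N'_i]$ of size at most $12b^4$. This takes $O(b^5\log k)$ bits. Let $T_\alpha(s)=1$ exactly if $F_s$ meets $A'_1\times\dots\times A'_t$; a malformed index gives the zero test. To evaluate the test, compute for $i=1,\dots,t$ the set of values of $z|_{W_i}$ that are consistent with the first $i$ conditions. By the requirement on the intervals, each set is obtained from the previous one. Each has $k^{O(1)}$ elements, so this takes polynomial time.

\emph{The list.} Fix an ordered tree with leaves $1,\dots,k_2$, depth at most 30 and at most $b$ children per node. Let $I_v$ be the interval of leaves below $v$. We give each node $v$ a sequence of $N_v$ lists, each of $w_v$ tuples in $[N]^{I_v}$, such that $N_v$ is a power of two and
\[
\nu_v:=w_vp^{|I_v|}\in[2^{-D-1},1].
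\]
A leaf gets the $N$ one-element lists. Let $v$ have children $v_1,\dots,v_t$. Put $h_i=\sum_{l\le i}\log(1/\nu_{v_l})$ and use the pattern
\[
h=\max\{0,\lfloor h_t\rfloor-D\},\qquad W_i=[h]\cap[h_{i-1}-D,\,h_i],\qquad b^4\le N'_i\nu_{v_i}<2b^4 .
\]
It is computable exactly, since the $\nu_{v_i}$ are rational. A second seed $\phi$ specifies maps $\phi_i:[N'_i]\to[N_{v_i}]$ whose values, taken all together, are uniform and 150-wise independent. Node $v$ gets one list for each $\phi$ and each entry $s$ of $\Sigma$. For every $(x_1,\dots,x_t)$ in $F_s$, this list contains all concatenations of one tuple from list $\phi_i(x_i)$ of each $v_i$.

Thus $w_v=2^h\prod_iw_{v_i}$ and $\nu_v=2^{h-h_t}\in[2^{-D-1},1]$. Also $N_v\le|\Sigma|(k\max_iN_{v_i})^{O(1)}$. As the depth is constant, the concatenation of the lists at the root is explicit and has length at most $(k|\Sigma|)^{O(1)}p^{-k_2}$.

\emph{Correctness.} Fix a regular box and suppose that $\Sigma$ fools all tests. Let $A_v\subseteq[N_v]$ index the lists of $v$ that meet $\prod_{i\in I_v}A_i$, and let $\mu_v$ be its density. We prove from the leaves upwards that
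\begin{equation}\label{eq:merge}
\mu_v=(1+O(k^{-2}))\,2^h\prod_i\mu_{v_i},
\end{equation}
with an absolute implied constant. Then $\mu_v>0$ at the root, as required.

There are at most $30k$ inner nodes. So \eqref{eq:merge} for the nodes below $v$, together with regularity, shows that $\prod_{i\in I}(\mu_{v_i}/\nu_{v_i})\in[1/4,4]$ for every interval $I\subseteq[t]$. Let $A'_i=\phi_i^{-1}(A_{v_i})$ have density $\mu'_i=\mu_{v_i}(1+Z_i)$, and put $Z=\sum_i|Z_i|$. Since $\E|A'_i|\in[b^4/4,8b^4]$, \eqref{eq:moment} gives $\E Z_i^{150}=O(b^{-300})$. Hence $\E Z^{150}=O(b^{-150})=O(k^{-5})$. Call $\phi$ \emph{good} if $Z\le1/2$. This fails with probability $O(k^{-5})$.

Let $e_j$ be the $j$-th elementary symmetric polynomial in $Z_1,\dots,Z_t$. Then $|e_j|\le Z^j/j!$, and $\E e_j=0$ for $0<j<150$. Whether or not $\phi$ is good,
\[
\Big|\mathbf 1[\phi\text{ good}]\prod_i(1+Z_i)-\sum_{j<150}e_j\Big|\le3(2Z)^{150}.
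\]
Taking expectations,
\begin{equation}\label{eq:prod}
\E\Big(\mathbf 1[\phi\text{ good}]\prod_i\mu'_i\Big)=(1+O(k^{-5}))\prod_i\mu_{v_i}.
\end{equation}

Fix a good $\phi$. Then $0<|A'_i|\le12b^4$, and $\prod_{i\in I}(\mu'_i/\nu_{v_i})\le8$ for every interval $I$. For uniform $s\in\{0,1\}^m$ let $X$ count the entries of $F_s$ in $\prod_iA'_i$. Sort the pairs $z,z'$ by the set $\Delta$ of positions where they differ. This gives
\[
\E X=2^h\prod_i\mu'_i,\qquad\frac{\E X^2}{\E X}=\sum_{\Delta\subseteq[h]}\ \prod_{i:\,W_i\cap\Delta\ne\emptyset}\mu'_i .
\]
Split $\{i:W_i\cap\Delta\ne\emptyset\}$ into maximal intervals. For $x\in\Delta$, all $i$ with $x\in W_i$ lie in one such interval $[i_1,i_2]$. These are exactly the $i$ for which $[h_{i-1},h_i]$ meets $[x,x+D]$. Since $[x,x+D]\subseteq[0,h_t]$, it follows that $[x,x+D]\subseteq[h_{i_1-1},h_{i_2}]$. So the nonempty part of $\Delta$ belonging to $[i_1,i_2]$ can be chosen in at most $2^{h_{i_2}-h_{i_1-1}-D+1}$ ways. On the other hand, $\prod_{i=i_1}^{i_2}\mu'_i\le8\cdot2^{-(h_{i_2}-h_{i_1-1})}$. Summing over all sets of intervals,
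\[
\E X^2/\E X\le(1+16\cdot2^{-D})^{b^2}=1+O(k^{-2}).
\]
By \eqref{eq:second}, $\Pr(X>0)=(1+O(k^{-2}))2^h\prod_i\mu'_i$. The event $X>0$ is one of the tests, so drawing $s$ from $\Sigma$ changes its probability by at most $k^{-5}$. Averaging over $\phi$ and using \eqref{eq:prod},
\[
\mu_v=(1+O(k^{-2}))\,2^h\prod_i\mu_{v_i}+O(k^{-5}).
\]
Finally $2^h\prod_i\mu_{v_i}\ge\nu_v/4=\Omega(k^{-3})$, which gives \eqref{eq:merge}. \hfill$\qed$

\pf{Proposition \ref{prop:compress}}
We use the following result on Reed--Solomon codes concatenated with Hadamard codes \cite{GS}. For all $g$ and $\eta>0$ there is a code $\mathcal C:\{0,1\}^g\to\{0,1\}^{\bar n}$, where $\bar n=(g/\eta)^{O(1)}$ is a power of two, for which two tasks take deterministic time $(g/\eta)^{O(1)}$: encoding, and listing all messages whose codeword agrees with a given word on at least a $1/2+\eta$ fraction of the positions.

Take $\eta=k^{-6}$. Cut $y$ into $g$-bit strings $y_1,\dots,y_m$, and let entry $z\in[\bar n]$ of $\Sigma_y$ be $(\mathcal C(y_1)_z,\dots,\mathcal C(y_m)_z)$. Suppose that $\Sigma_y$ does not fool $T_\alpha$. Consider the distributions whose first $i$ bits come from a random entry of $\Sigma_y$ and whose other bits are uniform. For some $i$, the means of $T_\alpha$ under distributions $i-1$ and $i$ differ by more than $k^{-5}/m\ge\eta$. By Yao's next-bit argument \cite{Yao}, there are fixed bits $r_0,r_i,\dots,r_m$ such that the word
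\[
z\mapsto T_\alpha\big(\mathcal C(y_1)_z,\dots,\mathcal C(y_{i-1})_z,r_i,\dots,r_m\big)\oplus r_i\oplus r_0
\]
agrees with $\mathcal C(y_i)$ on at least a $1/2+\eta$ fraction of the positions. Hence $y$ is computable in polynomial time from $\alpha$, $i$, these bits, the strings $y_l$ with $l\ne i$, and the position of $y_i$ in the decoder's output. These data take $gm-g+O(b^5\log k)\le gm-g/2$ bits. Let $\mathcal Y$ list the results of this computation for all data strings of that length, with the zero string as the result for malformed data. \hfill$\qed$

\end{document}
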